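\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Convergent Interpolation without Symmetric Contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence theorems for rational interpolants with free poles usually rest on a contour that is symmetric with respect to the nodes, and often give convergence in capacity only. We show that no such structure is needed if the nodes may depend on the function. Every function holomorphic in an arbitrary domain is the locally uniform limit of a full diagonal sequence of its multipoint Pad\'e approximants. Almost half of the nodes can be prescribed, and one half is the exact threshold. The interpolants can also be made nearly best: up to a factor $1+\varepsilon$ and a bounded shift of the degree in $L^2$ on smooth domains, and in the $n$-th root sense on arbitrary continua. Finally, in the theorems of Stahl and of Gonchar and Rakhmanov, moving $o(n)$ nodes removes all spurious poles. The nodes are produced by the Borsuk--Ulam theorem.
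\end{abstract}

\maketitle

\section{Introduction}

A rational function of degree $n$ with preassigned poles can match $n+1$ values of a given function. Walsh \cite{Walsh} showed that suitable poles and nodes make this linear process converge for any holomorphic function. If the poles are left free, $2n+1$ values can be matched, and the resulting \emph{multipoint Pad\'e approximants} often converge twice as fast. The price is that their poles are no longer under control. They may enter the domain of holomorphy and destroy uniform convergence, even for entire functions \cite{Wallin}, and even along every subsequence \cite{Lub03,Bus}.

The main tool for locating these poles is the theory of symmetric contours of Stahl \cite{St86,St97} and of Gonchar and Rakhmanov \cite{GR}. It applies when the singularities of the function lie on a system of arcs that is in equilibrium with the nodes. Baratchart and Yattselev \cite{BY} reversed the point of view: they started from the arc and looked for nodes that make the interpolants converge. Yattselev \cite{Y18} carried this out for conformal deformations of certain hyperelliptic contours.

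Behind these works lies a general question. \emph{Given a function holomorphic in a domain, can the nodes be chosen so that its interpolants with free poles converge there?} There is also a quantitative version. \emph{Can they be chosen so that the interpolants are about as accurate as the best rational approximants?} For a disk, both questions can be approached through the reflection property of best $L^2$ approximants \cite{Er,Levin}. For other domains, answers appear to be known only for special classes of functions; see the surveys \cite{St96,Rakh,Tref}.

We answer both questions affirmatively, the first one for every domain and every function (Sections~\ref{ss:conv} and~\ref{ss:best}). We then use the answer to turn convergence in capacity into uniform convergence in the Stahl--Gonchar--Rakhmanov theory (Section~\ref{ss:spur}). The idea is to attach to \emph{every} candidate denominator a set of nodes that balances its zeros, in a continuous way. A topological argument then finds a candidate that is the true denominator for its own nodes.

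\section{Interpolation with Free Poles}
\label{s:old}

A \emph{collection} is a finite set of points with multiplicities, and $|V|$ is the total multiplicity of $V$. Collections are added and compared pointwise, and vanishing on $V$ is understood with multiplicity. A rational function has type $(m,n)$ if it is a ratio of polynomials of degrees at most $m$ and $n$.

\begin{definition}
Let $V$ be a collection of $m+n+1$ points of $\C$, called nodes, near which $f$ is holomorphic. A \emph{solution of type $(m,n)$} for $V$ is a non-zero pair of polynomials $(p,q)$, $\deg p\le m$, $\deg q\le n$, such that $qf-p$ vanishes on $V$. Solutions exist, and all have the same ratio $[m/n;V]_f:=p/q$, the multipoint Pad\'e approximant. We call the interpolation \emph{genuine} if $f-p/q$ itself vanishes on $V$.
\end{definition}

Diagonal approximants ($m=n$) commute with M\"obius changes of the variable. This defines them when some nodes are infinite, and it allows us to consider only domains contained in $\C$. Classical Pad\'e approximants have all the nodes at infinity.

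Uniform convergence is known for Markov functions with real nodes \cite{GL}, and for Cauchy integrals of smooth non-vanishing densities over an analytic arc with adapted nodes \cite{BY}. On the contours of \cite{Y18} there are strong asymptotics along subsequences that obey a non-degeneracy condition, but poles inside the domain are not excluded. Conditions that rule out such poles for entire functions are given in \cite{Lub18}. The general theory provides the following kind of behavior.

\begin{definition}
\label{d:reg}
Let $f$ be holomorphic in a domain $D$ and let $x_1,x_2,\ldots$ lie in a compact set $K_0\subset D$. Put $V_n=\{x_1,\ldots,x_{2n+1}\}$ and $v_n(z)=\prod_{i\le 2n+1}(z-x_i)$. The approximants $r_n=[n/n;V_n]_f$ are \emph{regular} with rate $\Lambda$, a positive continuous function on $D\setminus K_0$, if for some solutions $(p_n,q_n)$ and constants $c_n$
\begin{equation}
\label{reg}
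\frac1{2n}\log|f-r_n|\to-\Lambda \qquad\text{and}\qquad \frac1{2n}\log\left|\frac{c_nq_n^2}{v_n}\right|\to\Lambda
\end{equation}
in logarithmic capacity on compact subsets of $D\setminus K_0$.
\end{definition}

\begin{theorem}[{\bf Stahl; Gonchar--Rakhmanov}]
\label{t:sgr}
After a M\"obius change of the variable, the approximants are regular in each of the following cases.
\begin{itemize}
\item[(i)] \cite{St86,St97} All the nodes are at infinity. The germ $f$ continues meromorphically along every path that omits a compact set of zero capacity, and the continuation is multivalued. Here $\Delta$ is the compact set of minimal capacity off which $f$ is single-valued and meromorphic, $D$ is $\overline\C\setminus\Delta$ without the poles of $f$, and $\Lambda$ is the Green function of $\overline\C\setminus\Delta$ with pole at infinity.
\item[(ii)] \cite{GR} The domain $D$ is the complement of a finite union $\Delta$ of analytic arcs. The nodes have a limit distribution $\nu$ whose Green potential $\Lambda$ in $D$ has equal normal derivatives on the two sides of $\Delta$. The function $f$ has continuous boundary values on both sides of each open arc, and its jump is non-zero almost everywhere.
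\end{itemize}
\end{theorem}

The second limit in \eqref{reg} is another form of the statement, proved in these papers, that the zeros of $q_n$ are distributed as the balayage of the nodes onto $\Delta$. On the existence of the extremal set in (i), see also \cite{Kom}. Theorem~\ref{t:sgr} is used below only to supply examples for Theorem~\ref{t:spur}.

\section{Main Results}

We first state the convergence theorem, then the estimates from which it follows, and then the application to regular approximants.

\subsection{Convergent Schemes}
\label{ss:conv}

\begin{theorem}
\label{t:conv}
Let $D\subset\C$ be any domain, and let $A_n$ be arbitrary, possibly empty, collections in $D$ with $|A_n|\le 2n+1$.
\begin{itemize}
\item[(i)] Suppose that $n-|A_n|\to\infty$. Then for every $f$ holomorphic in $D$ there are collections $V_n\ge A_n$ in $D$, $|V_n|=2n+1$, such that
\[
[n/n;V_n]_f\to f \quad\text{locally uniformly in } D \text{ as } n\to\infty.
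\]
If $f$ is not rational, then for all large $n$ the approximant has degree exactly $n$ and the interpolation is genuine.
\item[(ii)] Suppose that $\sup_n(|A_n|-n)=\infty$. Then there is an entire function $f$ such that, for any $V_n\ge A_n$ with $|V_n|=2n+1$, every disk contains poles of infinitely many approximants $[n/n;V_n]_f$.
\end{itemize}
\end{theorem}

In particular, part (i) covers the Cauchy transform of any complex measure on any compact set with connected complement. No symmetry or smoothness is required, and no subsequence is extracted. Part (ii) shows that about half of the nodes must be allowed to depend on $f$.

The connectedness of $D$ is also needed. If $f=1$ on one disk and $f=-1$ on another, then one of the disks contains $n+1$ nodes, which forces $p=\pm q$.

The Baker--Gammel--Wills conjecture asserted that a subsequence of the classical diagonal approximants to a function meromorphic in a disk converges locally uniformly off its poles. It is false \cite{Lub03,Bus}. Its analogue for a generic sequence of nodes is true.

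\begin{corollary}
\label{c:gen}
Let $f$ be holomorphic in a domain $D$. For a residual set of sequences $(x_i)\in D^{\mathbb N}$, a subsequence of $[n/n;\{x_1,\ldots,x_{2n+1}\}]_f$ converges to $f$ locally uniformly in $D$.
\end{corollary}

We do not know whether nested nodes can always be chosen so that the full sequence converges. Theorem~\ref{t:conv} and Corollary~\ref{c:gen} are proved in Section~\ref{s:conv}.

\subsection{Near-Best Interpolants}
\label{ss:best}

A \emph{smooth domain} is a bounded domain $G\subset\C$ whose boundary $\Gamma$ consists of finitely many disjoint $C^2$ Jordan curves. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Gamma,|\dd z|)$ and $C(\Gamma)$.

\begin{theorem}
\label{t:best}
For every smooth domain $G$ and $\varepsilon>0$ there are constants $k=k(G,\varepsilon)$ and $C=C(G)$ with the following property. Let $f$ be holomorphic in $G$ and continuous in $\overline G$. Let $A$ be a collection in $\C\setminus\Gamma$ near whose points $f$ is holomorphic, and let $m\ge n\ge k+|A|$. Then for every rational function $r^*$ of type $(m-k-|A|,\,n-k-|A|)$ without poles in $\overline G$, one can add nodes from $G$ to $A$ to obtain a collection $V$, $|V|=m+n+1$, such that $r=[m/n;V]_f$ has no poles in $\overline G$ and
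\begin{equation}
\label{best}
\|f-r\|_2\le(1+\varepsilon)\|f-r^*\|_2,\qquad \|f-r\|_\infty\le C(m+1)\|f-r^*\|_\infty .
\end{equation}
If $A$ is empty, the interpolation can be made genuine.
\end{theorem}

For a continuum $E\subset\C$ (a compact connected set with more than one point), let $\|\cdot\|_E$ be the uniform norm on $E$. Let $\rho_n$ be the distance in this norm from $f$ to the rational functions of type $(n,n)$.

\begin{theorem}
\label{t:cont}
Let $f$ be holomorphic in a neighborhood of a continuum $E$. There are collections $V_n$ of $2n+1$ nodes, lying within distance $o(1)$ of $E$, such that for large $n$ the approximants $r_n=[n/n;V_n]_f$ interpolate genuinely and
\[
\|f-r_n\|_E\le e^{n\varepsilon_n}\rho_{n-k_n}^{\,1-\varepsilon_n},\qquad \varepsilon_n\to0,\quad k_n=o(n).
\]
Moreover, $\|f-r_n\|_E^{1/n}$ and $\rho_n^{1/n}$ have the same upper limit and the same lower limit.
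\end{theorem}

When $G$ is a disk, best $L^2$ approximants interpolate $f$ at the center and doubly at the reflections of their poles \cite{Er,Levin}. This mechanism is special to disks and half-planes. For functions with branch points, the optimal $n$-th root rate is obtained from interpolants through symmetric contours \cite{St86,GR,Rakh}. For arbitrary functions, the bound
\[
\liminf_{n\to\infty}\rho_n^{1/2n}\le \exp\{-1/\mathrm{cap}(E,K)\},
\]
where $f$ is holomorphic off a compact set $K$ disjoint from $E$, was proved with Hankel operators \cite{Par,Pro}. By Theorem~\ref{t:cont}, interpolants with free poles always achieve it.

Trefethen \cite{Tref} points out that there seems to be no general result saying that best approximants have about $2n$ interpolation points. Theorems~\ref{t:best} and~\ref{t:cont} provide $2n+1$ such points, in general, for suitable nearly best approximants. We make no claim about the best approximants themselves, and our proof does not give an algorithm for the nodes. Both theorems are proved in Section~\ref{s:err}.

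\subsection{Removal of Spurious Poles}
\label{ss:spur}

When convergence in capacity is already known, far fewer than half of the nodes need to be adjusted.

\begin{theorem}
\label{t:spur}
Let $[n/n;V_n]_f$ be regular with rate $\Lambda$ in the sense of Definition~\ref{d:reg}. One can replace $o(n)$ nodes of $V_n$ by other points of $D$ so that the new approximants $\widetilde r_n$ converge to $f$ locally uniformly in $D$ and
\[
\limsup_{n\to\infty}\|f-\widetilde r_n\|_K^{1/2n}\le\exp\big\{-\min_K\Lambda\big\}
\]
for every compact set $K\subset D\setminus K_0$.
\end{theorem}

Thus, for every function in Stahl's class, there are diagonal approximants with all but $o(n)$ nodes at infinity that converge locally uniformly in the extremal domain, off the poles of $f$, at Stahl's rate. Likewise, in the setting of Theorem~\ref{t:sgr}(ii) there is always a locally uniformly convergent scheme with the same limit distribution $\nu$. Theorem~\ref{t:spur} is proved in Section~\ref{s:spur}.

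\section{Almost Unimodular Rational Functions}
\label{s:F}

Fix a smooth domain $G$ and assume, after a translation, that $0\in G$. Since $G$ is connected, the components $\Omega_0\ni\infty,\Omega_1,\ldots,\Omega_l$ of $\Omega:=\overline\C\setminus\overline G$ are Jordan domains. Put $a_0=\infty$, choose $a_j\in\Omega_j$ for $j\ge1$, and let $Z=\{a_0,\ldots,a_l\}$.

Let $\varphi_j$ map $\Omega_j$ conformally onto the unit disk with $\varphi_j(a_j)=0$. By Kellogg's theorem, $\varphi_j$ extends to a $C^1$ diffeomorphism of the closures. A \emph{Blaschke product} is a function $B$ on $\overline\Omega$ that on each $\overline\Omega_j$ is a finite Blaschke product in $\varphi_j$. Its collection of zeros is denoted by $(B)$.

\begin{lemma}
\label{l:weak}
Let $u_k$ be holomorphic in $\Omega$, continuous in $\overline\Omega$, and vanish on $kZ$. If the norms $\|u_k\|_2$ are bounded, then $u_k\to0$ weakly in $L^2(\Gamma)$.
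\end{lemma}

\begin{proof}
The functions $u_k\circ\varphi_j^{-1}$ are bounded in $L^2$ of the unit circle, and their Fourier coefficients of index less than $k$ vanish.
\end{proof}

The functions in the next lemma are of the same kind as the rational Faber functions of Dzhrbashyan, see \cite{Suetin}. What matters here is that the estimate is uniform in the position and the number of the poles.

\begin{lemma}
\label{l:F}
For each $\eta\in(0,1/2)$ there is $k_0=k_0(G,\eta)\ge1$ such that, for every Blaschke product $B$ with $(B)\ge k_0Z$, the function
\begin{equation}
\label{F}
F_B(\zeta):=\overline{B(\zeta)}-\frac1\pi\int_{\partial\Omega}\overline{B(t)}\,\dd_t\arg(t-\zeta),\qquad\zeta\in\Gamma,
\end{equation}
is the restriction of a rational function whose collection of poles is $(B)$, and $|BF_B-1|\le\eta$ on $\overline\Omega$. In particular, $F_B$ has $|(B)|$ zeros, all in $G$.
\end{lemma}

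\begin{proof}
Orient $\partial\Omega$ so that $\Omega$ lies to its left, and put
\[
H(z)=\frac1{2\pi\ic}\int_{\partial\Omega}\frac{\overline{B(t)}}{t-z}\,\dd t,\qquad z\notin\Gamma .
\]
The density is Lipschitz and equals $1/B$ on $\Gamma$. By the Plemelj formulae, the function equal to $1/B-H$ in $\Omega$ and to $-H$ in $G$ is continuous across $\Gamma$. Hence it is rational, with poles $(B)$. Call it $F_B$.

Since $B(\infty)=0$, Cauchy's formula reproduces $B$ in $\Omega$. Adding its complex conjugate to $H$ gives
\[
H(z)+\overline{B(z)}=\frac1\pi\int_{\partial\Omega}\overline{B(t)}\,\dd_t\arg(t-z),\qquad z\in\Omega .
\]
Let $z\to\zeta\in\Gamma$. By the jump relation for double layer potentials, the right-hand side tends to $\overline{B(\zeta)}$ plus the integral term in \eqref{F}. So this term is the boundary value of $H$ from $\Omega$, which proves \eqref{F}.

As $\Gamma$ is $C^2$, the kernel in \eqref{F} is continuous on $\Gamma\times\Gamma$. It therefore defines a compact operator from $L^2(\Gamma)$ to $C(\Gamma)$. By Lemma~\ref{l:weak}, the integral term is at most $\eta$ in modulus for all $B$ with $(B)\ge k_0Z$, if $k_0$ is large. Finally, $BF_B-1=-BH$ is holomorphic in $\Omega$, so the bound extends to $\overline\Omega$.
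\end{proof}

Let $m\ge n$ and let $q\not\equiv0$ be a polynomial of degree at most $n$. Denote by $X_q$ the collection of zeros of $z^{-m}q(z)$ in $\Omega$. It contains $\infty$ with multiplicity $m-\deg q\ge m-n$. Let $b_q$ be the Blaschke product with $(b_q)=X_q$, normalized so that $z^{-m}q/b_q$ is positive at each $a_j$. Then $b_{-q}=-b_q$.

\begin{lemma}
\label{l:cont}
If $q_i\to q\not\equiv0$, then $b_{q_i}\to b_q$ almost everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
The degrees of the $b_{q_i}$ are at most $m$. Hence every subsequence has a further one along which their zeros and unimodular constants converge. A Blaschke factor whose zero tends to a point of $\Gamma$ tends to a unimodular constant away from that point. So this subsequence converges to a Blaschke product $b$, locally uniformly on $\overline\Omega$ minus a finite subset of $\Gamma$.

The zeros of $q_i$ on the sphere converge to those of $q$, so $(b)=X_q$. The holomorphic functions $z^{-m}q_i/b_{q_i}$ converge locally uniformly in $\Omega$ to the zero-free function $z^{-m}q/b$. The latter is thus positive at each $a_j$, and $b=b_q$.
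\end{proof}

\section{Choice of the Nodes}
\label{s:nodes}

We keep the notation of Section~\ref{s:F}. Blaschke products were combined with the Borsuk--Ulam theorem by Fisher and Micchelli \cite{FM} in the study of $n$-widths. Here the theorem is applied to denominators, including those that vanish in $\overline G$. Such zeros end up being cancelled by the numerator.

\begin{proposition}
\label{p:main}
Let $f$ and $A$ be as in Theorem~\ref{t:best}, and let $m\ge n$. Let $P\ge k_0Z$ be a collection in $\Omega$ with $|P|+|A|=n+1$. Then there are a polynomial $q\not\equiv0$, $\deg q\le n$, and a Blaschke product $B$ with $(B)=X_q+P$ for which the following holds. Put $F=F_B$, let $R$ be the sum of the principal parts of $f/F$ in $G$, and set
\[
h=f/F-R,\qquad r=FR .
\]
Write $q=cq_\Omega$, where $c$ has its zeros in $\overline G$ and $q_\Omega$ has none there, and let $d=\deg c$. Then
\begin{itemize}
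\item[(a)] $R$ vanishes on $P$, the function $r$ has type $(m-d,n-d)$ and no poles in $\overline G$, and $f-r=Fh$;
\item[(b)] if $\widetilde c$ is any polynomial of degree $d$ near whose zeros $f$ is holomorphic, then $(\widetilde cq_\Omega r,\widetilde cq_\Omega)$ is a solution of type $(m,n)$ for the collection $V$ formed by $A$, the zeros of $F$, and the zeros of $\widetilde c$; moreover, $|V|=m+n+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a Blaschke product $B_P$ with zeros $P$. For each $q\not\equiv0$ of degree at most $n$ put $F_q=F_{b_qB_P}$, and define $R_q$ and $h_q$ from $F_q$ as in the statement. On $\Gamma$ we have $1/2\le|F_q|\le3/2$. By \eqref{F} and Lemma~\ref{l:cont}, the map $q\mapsto1/F_q$ is odd and continuous with values in $L^2(\Gamma)$.

The residue theorem gives
\begin{equation}
\label{cauchy}
\frac1{2\pi\ic}\int_{\partial G}\frac{f(t)}{F_q(t)}\frac{\dd t}{t-z}=
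\begin{cases} h_q(z), & z\in G,\\ -R_q(z), & z\in\Omega.\end{cases}
\end{equation}
The function $1/F_q$ is holomorphic in $\overline\Omega$ and vanishes at infinity, so in $\Omega$ it is also the Cauchy integral of its boundary values. Hence $h_q$ is holomorphic near every point of $A$. Moreover, all the Taylor coefficients of $R_q$ at points of $\Omega$, and of $h_q$ at points of $A$, are odd continuous functions of $q$.

Write $P(a)$ and $A(a)$ for the multiplicities of a point $a$. Consider the following coefficients:
\begin{itemize}
\item those of $R_q$ of orders less than $P(a)$ at each $a\in P$, except for the value $R_q(\infty)$, which is always zero;
\item those of $h_q$ of orders $P(a),\ldots,P(a)+A(a)-1$ at each $a\in A$.
\end{itemize}
There are $|P|-1+|A|=n$ of them. They define an odd continuous map from the unit sphere $S^{2n+1}$ in the space of polynomials of degree at most $n$ to $\C^n=\mathbb R^{2n}$. By the Borsuk--Ulam theorem this map has a zero $q$. Fix it, put $B=b_qB_P$, and drop the subscript $q$.

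Now $R$ vanishes on $P$. The poles of $R$ are cancelled by the zeros of $F$, and the poles of $F$ are $X_q+P$. Hence the poles of $r=FR$ are contained in $X_q$. So $q_\Omega r$ is a polynomial of degree at most $(\deg q-d)+(m-\deg q)=m-d$. This proves (a).

Next, $|X_q|=m-d$, so $F$ has $m-d+|P|$ zeros and $|V|=m+|P|+|A|=m+n+1$. We have
\[
\widetilde cq_\Omega f-\widetilde cq_\Omega r=\widetilde c\,(q_\Omega F)\,h .
\]
The function $q_\Omega F$ vanishes at the zeros of $F$, and at a finite point $a$ it has a pole of order at most $P(a)$. Both $1/F$ and $R$ vanish on $P$. So at every point $a$ where $f$ is holomorphic, $h$ vanishes to order at least $P(a)$, and then to order at least $P(a)+A(a)$ by the choice of $q$. This proves (b).
\end{proof}

\section{Error Estimates}
\label{s:err}

\subsection{Principal Parts}

For smooth Jordan domains the next lemma is due to Grigoryan \cite{Grig}, see also \cite{GG}. We need it for finitely connected domains, and give a proof in the manner of Dyn'kin \cite{Dyn}.

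\begin{lemma}
\label{l:grig}
Let $u$ be meromorphic with $N$ poles in a smooth domain $G$ and continuous up to $\Gamma$. The sum $S$ of its principal parts satisfies $\|S\|_\infty\le C(G)N\|u\|_\infty$.
\end{lemma}

\begin{proof}
Let $g$ be the Green function of $G$. With $\delta=\operatorname{dist}(b,\Gamma)$, we claim that
\begin{equation}
\label{grad}
\big|\nabla_te^{-g(t,b)}\big|\le\frac{C\delta}{(\delta+|t-b|)^2},\qquad t,b\in G .
\end{equation}
This is clear when $b$ stays in a compact subset of $G$. Let $b$ be close to $\partial\Omega_j$, and let $\Phi$ map $\overline\C\setminus\overline\Omega_j$ conformally onto the unit disk. The Green function $g_j$ of that domain satisfies
\[
e^{-g_j(t,b)}=\big|\Phi(t)-\Phi(b)\big|\big/\big|1-\overline{\Phi(b)}\Phi(t)\big|.
\]
This function obeys \eqref{grad}, because $\Phi$ is bi-Lipschitz on $\overline G$. The difference $g_j-g$ is harmonic in $G$. Its boundary values vanish on $\partial\Omega_j$ and are $O(\delta)$ in $C^2$ on the other curves. By the Schauder estimates it is $O(\delta)$ in $C^1(\overline G)$, and \eqref{grad} follows.

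Let $U=\sum_ig(\cdot,b_i)$, where $b_i$ are the poles of $u$. Then $|u|e^{-U}\le\|u\|_\infty$ by the maximum principle. The function $w=ue^{-2U}$ is smooth in $G$, equals $u$ on $\Gamma$, and satisfies
\[
|\bar\partial w|=|u|e^{-U}|\nabla e^{-U}|\le\|u\|_\infty\sum_i\big|\nabla e^{-g(\cdot,b_i)}\big| .
\]
For $z\in\Omega$, the residue theorem and Green's formula give
\[
|S(z)|=\left|\frac1{2\pi\ic}\int_{\partial G}\frac{u(t)\,\dd t}{t-z}\right|\le\frac1\pi\iint_G\frac{|\bar\partial w(t)|}{|t-z|}\,\dd A(t).
\]
The integral of $\delta(\delta+|t-b|)^{-2}|t-z|^{-1}$ over the plane is largest for $z=b$, where it equals $2\pi$. So each pole contributes at most $2C\|u\|_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:best}}
\label{ss:pf}

Let $\mathcal C$ be the Cauchy projection in $L^2(\Gamma)$, which assigns to a density the boundary values of its Cauchy integral from inside $G$. The operator $\mathcal C^*-\mathcal C$ has a bounded kernel and hence is compact \cite{KS}. Fix $\eta\in(0,1/2)$. By Lemma~\ref{l:weak} there is $k_1\ge k_0(G,\eta)$ such that
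\begin{equation}
\label{ks}
\|(\mathcal C^*-\mathcal C)S\|_2\le\eta\|S\|_2
\end{equation}
for all $S$ holomorphic in $\overline\Omega$ and vanishing on $k_1Z$. Put $k=k_1|Z|$.

The poles of $r^*$ are contained in $(m-n)\{\infty\}+X^*$ for some collection $X^*$ in $\Omega$ with $|X^*|=n-k-|A|$. Apply Proposition~\ref{p:main} with $P=X^*+k_1Z+\{\infty\}$, taking the zeros of $\widetilde c$ in $G$. Then $r=[m/n;V]_f$ has no poles in $\overline G$.

The function $r^*/F$ is holomorphic in $\overline\Omega$ and vanishes on $k_1Z$. So does $S:=R-r^*/F$, and
\begin{equation}
\label{split}
(f-r^*)/F=h+S .
\end{equation}
Since $\mathcal Ch=h$ and $\mathcal CS=0$, estimate \eqref{ks} gives
\[
|\langle h,S\rangle|=|\langle h,(\mathcal C^*-\mathcal C)S\rangle|\le\eta\|h\|_2\|S\|_2 .
\]
Thus $\|h+S\|_2^2\ge(1-\eta^2)\|h\|_2^2$, and
\[
\|f-r\|_2=\|Fh\|_2\le\frac{1+\eta}{(1-\eta)\sqrt{1-\eta^2}}\,\|f-r^*\|_2 .
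\]
For small $\eta$ this is the first inequality in \eqref{best}.

By \eqref{split}, $S$ is the sum of the principal parts of $(f-r^*)/F$, which has at most $2m+1$ poles in $G$. Since $f-r=f-r^*-FS$, Lemma~\ref{l:grig} yields the second inequality.

Finally, let $A$ be empty and $f\not\equiv r$. Then $r$ has type $(m-d,n-d)$, and $f-r=Fh$ has at least $m+n+1-d$ zeros in $G$. Choose $\zeta\in\Gamma$ with $f(\zeta)\ne r(\zeta)$. Let $x\in G$ and $\lambda\in\Omega$ lie on the normal at $\zeta$, both at a small distance $\delta$ from $\zeta$. Add to $r$ the term
\[
(f-r)(x)\,\frac{x-\lambda}{z-\lambda}.
\]
It is bounded by $2|(f-r)(x)|$ on $\overline G$, and it tends to zero away from $\zeta$ as $\delta\to0$. It creates a zero of the error at $x$, while the old zeros persist by Hurwitz's theorem.

Do this $d$ times at distinct points $\zeta$, taking $\delta$ small enough at each step. The result has type $(m,n)$ and interpolates $f$ genuinely at $m+n+1$ points of $G$. The uniform error grows at most by a factor of $4$, and the $L^2$ error grows by an arbitrarily small amount. \qed

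\subsection{Proof of Theorem~\ref{t:cont}}

If $f$ is rational there is nothing to prove, so assume it is not. Let $f$ be holomorphic and bounded by $M$ in a bounded domain $O_1\supset E$.

Let $g(z,\lambda)$ be the Green function of $\overline\C\setminus E$, set to zero unless $z$ and $\lambda$ lie in the same component. Define $g_\Omega$ in the same way for $\Omega$. The components of $\overline\C\setminus E$ are simply connected, hence regular.

Fix $\varepsilon\in(0,1)$. By Beurling's estimate there is a smooth domain $O\supset E$, $\overline O\subset O_1$, lying within distance $\varepsilon$ of $E$, such that the harmonic measure of $E$ in $O_1\setminus E$ is at least $1-\varepsilon$ on $L=\partial O$. Next, choose a smooth domain $G\supset E$, $\overline G\subset O$, so thin that $g(z,\lambda)\le\varepsilon$ for $z\in L$ and $\lambda\in\overline G$. The maximum principle in $\lambda$ gives
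\begin{equation}
\label{gg}
g(z,\lambda)\le g_\Omega(z,\lambda)+\varepsilon,\qquad z\in L,\quad\lambda\in\overline\C .
\end{equation}

Let $k=k_0(G,1/4)|Z|$ and $n\ge k$. Let $r^*$ be a best approximant of type $(n-k,n-k)$ on $E$, with error $\rho=\rho_{n-k}\le M$. Put $U=\sum g(\cdot,\lambda)$, the sum being over the poles $\lambda$ of $r^*$. Then $|r^*|e^{-U}\le2M$ on the sphere. So $\log|f-r^*|-U$ is subharmonic in $O_1\setminus E$, is at most $\log 3M$ there, and has upper limits at most $\log\rho$ on $E$. By the two-constants theorem,
\begin{equation}
\label{two}
|f-r^*|e^{-U}\le(3M)^\varepsilon\rho^{1-\varepsilon}\quad\text{on } L .
\end{equation}

Apply Proposition~\ref{p:main} with $m=n$, $A$ empty, and any $P$ with $|P|=n+1$ that contains the sum of $k_0Z$ and the poles of $r^*$ in $\Omega$. By Lemma~\ref{l:F} and \eqref{gg}, we have $|1/F|\le2|B|\le2e^{n\varepsilon-U}$ on $L$.

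The function $f/F$ is holomorphic on $\overline O\setminus G$, while $r^*/F$ is holomorphic in $\Omega$ and vanishes at infinity. Therefore \eqref{cauchy} can be rewritten as
\[
h(z)=\frac1{2\pi\ic}\int_{\partial O}\frac{f(t)-r^*(t)}{F(t)}\frac{\dd t}{t-z},\qquad z\in E .
\]
Together with \eqref{two} and $|F|\le2$ in $G$, this gives
\[
\|f-r\|_E\le C_\varepsilon e^{n\varepsilon}\rho_{n-k}^{1-\varepsilon}.
\]

To make the interpolation genuine, add to $r$ in turn $d$ terms $\gamma/(z-\lambda)$, each with a new point $\lambda\in G\setminus E$ at which the current error is non-zero. For small $\gamma\ne0$, each term creates a zero of the error near $\lambda$ and keeps the others. It changes the error on $E$ arbitrarily little.

Now let $\varepsilon$ tend to zero slowly enough with $n$, and increase $k$ if necessary so that $k_n=o(n)$ is non-decreasing. This proves the stated bound. The numbers $n-k_n$ take all large integer values, and $\rho_n\le\|f-r_n\|_E$. The claim about upper and lower limits follows. \qed

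\section{Convergence of the Approximants}
\label{s:conv}

\subsection{Proof of Theorem~\ref{t:conv}(i)}

A rational $f$ coincides with its approximants of large order, so assume that $f$ is not rational. Exhaust $D$ by smooth domains $G_i$, $\overline G_i\subset G_{i+1}$, whose boundaries miss the countably many points of the collections $A_n$.

By Runge's theorem there are rational functions $r_i^*$, without poles in $\overline G_i$, that are as close to $f$ on $\overline G_i$ as we wish. Choose them so that every function holomorphic on $\overline G_i$ whose $L^2(\partial G_i)$ norm is at most twice that of $f-r_i^*$ has modulus less than $1/i$ on $\overline G_{i-1}$.

Suppose that $n-|A_n|\ge k(G_i,1)+\deg r_i^*$. Apply the construction of Section~\ref{ss:pf} with $G=G_i$, $m=n$, $A=A_n$, and $r^*=r_i^*$, but place the zeros of $\widetilde c$ in $D\setminus\overline G_i$. We obtain a solution $(p,q)$ for $2n+1$ nodes of $D$ that include $A_n$, such that
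\begin{equation}
\label{good}
q\ne0\quad\text{and}\quad|f-p/q|<1/i\quad\text{on }\overline G_{i-1}.
\end{equation}

Let $v$ be the monic polynomial with zeros $A_n$. Consider the linear space of pairs of polynomials $(p',q')$ of degree at most $n$ such that $q'f-p'$ vanishes on $A_n$. The resultant is not identically zero on this space. Indeed, take $q'$ of degree $n$ coprime with $v$, and let $p'$ be the Hermite interpolant of $q'f$ on $A_n$ plus a generic constant multiple of $v$.

Hence $(p,q)$ is a limit of coprime pairs $(p',q')$ from this space with $\max\{\deg p',\deg q'\}=n$. A close enough pair still satisfies \eqref{good}. Since $(qf-p)/v\not\equiv0$, Hurwitz's theorem shows that $(q'f-p')/v$ has at least $2n+1-|A_n|$ zeros in $D$. Let $V_n$ consist of $A_n$ and that many of these zeros.

Then $[n/n;V_n]_f=p'/q'$ has degree $n$. The interpolation is genuine, because a zero of $q'$ at a node would also be a zero of $p'$. As $n-|A_n|\to\infty$, we may let $i$ tend to infinity with $n$. \qed

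\subsection{Proof of Theorem~\ref{t:conv}(ii)}

We adapt the classical construction of Perron and Wallin \cite{Wallin}. List the disks with rational centers and radii so that each occurs infinitely often. Put $f_0=0$ and $w_0=1$.

Given polynomials $f_{j-1}$ and $w_{j-1}$, let $\mu$ exceed both their degrees. Choose $n_j>n_{j-1}$ with $|A_{n_j}|>n_j+\mu$. Let $u_j$ be the monic polynomial with zeros $A_{n_j}$, and put $w_j=w_{j-1}u_j$. Choose $\lambda_j$ in the $j$-th disk with $w_j(\lambda_j)\ne0$, and set
\[
s_j=f_{j-1}+\frac{\gamma_jw_{j-1}}{z-\lambda_j},\qquad f_j=s_j-\frac{\gamma_jw_j}{u_j(\lambda_j)(z-\lambda_j)} .
\]
Then $f_j$ is a polynomial. Take $\gamma_j\ne0$ so small that $|f_j-f_{j-1}|\le2^{-j}$ for $|z|\le j$.

The limit $f$ of the $f_j$ is entire, and $f-f_j$ is divisible by $w_j$. So $f-s_j$ vanishes on $A_{n_j}$. Let $(p,q)$ be a solution of type $(n_j,n_j)$ for any $V_{n_j}\ge A_{n_j}$. The polynomial $(z-\lambda_j)(qs_j-p)$ has degree at most $n_j+\mu$ and vanishes on $A_{n_j}$, so it is zero. Thus $p/q=s_j$, which has a pole at $\lambda_j$. \qed

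\subsection{Proof of Corollary~\ref{c:gen}}

We may assume that $f$ is not rational. Let $\mathcal O_i$ be the set of sequences for which, for some $n\ge i$, the $n$-th approximant has degree exactly $n$ and differs from $f$ by less than $1/i$ on $\overline G_i$. This set is dense by Theorem~\ref{t:conv}(i), applied with $A_n$ equal to a fixed initial segment.

It is also open. If the approximant has degree $n$, the solutions form a one-dimensional space. The defining linear system, written with divided differences, then has full rank, and its coefficients are continuous in the nodes. So the solution depends continuously on the nodes. The set $\bigcap_i\mathcal O_i$ is residual and has the required property. \qed

\section{Regular Approximants}
\label{s:spur}

In this section we prove Theorem~\ref{t:spur}. The idea is to apply Theorem~\ref{t:best}, with a small degree, to the tail of the interpolating continued fraction of $f$.

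Sets of small capacity have small one-dimensional Hausdorff content, so they miss most level curves of a smooth function with non-vanishing gradient. Consequently, limits in capacity on compact subsets of $D\setminus K_0$ hold uniformly on suitable $n$-dependent contours. These contours can be taken close to the boundary of any smooth domain that contains $K_0$ and is relatively compact in $D$. They can also be taken to be small circles in $D\setminus K_0$. We call them \emph{good} contours.

\subsection{A Basis of Solutions}

Fix $n$ and write $v=v_n$. The pairs of polynomials $(p,q)$ such that $qf-p$ vanishes on $V_n$ form a module over $\C[z]$. It has the basis $(v,0)$, $(\ell,1)$, where $\ell$ is the Hermite interpolant of $f$.

Define the degree of a pair as the larger of the two degrees. By the Euclidean algorithm there is a basis $s_1=(p_1,q_1)$, $s_2=(p_2,q_2)$ whose leading coefficient vectors are linearly independent. Its degrees add up to $\deg v$, so they are $n-j$ and $n+1+j$ for some $j\ge0$. We have
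\begin{equation}
\label{deg}
\deg(as_1+bs_2)=\max\{\deg a+n-j,\ \deg b+n+1+j\},
\end{equation}
and we normalize $s_2$ so that $q_1p_2-q_2p_1=v$.

Since the nodes are nested, $r_{n-j}=p_1/q_1=r_n$. The first limit in \eqref{reg} then forces $n-j\to\infty$, and, on comparing the indices $n-j$ and $n$, it forces $j=o(n)$.

By \eqref{deg}, $q_n$ is $q_1$ times a polynomial of degree $o(n)$. The $n$-th root of the modulus of such a polynomial, suitably normalized, tends to $1$ in capacity on compact sets. So the second limit in \eqref{reg} also holds for $q_1$.

Put $e_i=q_if-p_i$. We can therefore scale $s_1$ so that the holomorphic functions
\[
\Pi:=q_1e_1/v\qquad\text{and}\qquad e_1^2/v=(f-r_n)\Pi
\]
satisfy $|\Pi|^{1/n}\to1$ and $|e_1^2/v|^{1/2n}\to e^{-\Lambda}$ in capacity. The maximum principle inside good contours gives
\begin{equation}
\label{upper}
\|\Pi\|_K\le e^{o(n)},\qquad\|e_1^2/v\|_K\to0
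\end{equation}
for compact $K\subset D$, and
\begin{equation}
\label{rate}
\limsup_{n\to\infty}\|e_1^2/v\|_K^{1/2n}\le\exp\big\{-\min_K\Lambda\big\}
\end{equation}
for compact $K\subset D\setminus K_0$. Since $|\Pi|\ge e^{-o(n)}$ on good contours, the Poisson--Jensen formula and \eqref{upper} show that $\Pi$ has $o(n)$ zeros on each compact subset of $D$.

Define the tail $\psi=e_2/e_1$. The identity $q_2e_1-q_1e_2=v$ has two consequences. First, $e_1/v$ and $e_2/v$ have no common zeros, so the poles of $\psi$ are exactly the zeros of $e_1/v$. Second, $q_2/q_1=\psi+1/\Pi$. Hence, if $(p,q)=as_1+bs_2$ with $b\not\equiv0$, and $\tau=-a/b$, then
\begin{equation}
\label{mob}
f-\frac pq=(f-r_n)\,\frac{\Pi(\psi-\tau)}{1+\Pi(\psi-\tau)}=\frac{e_1^2}v\,\frac{\psi-\tau}{1+\Pi(\psi-\tau)} .
\end{equation}

\subsection{Approximation of the Tail}

Fix $\varepsilon\in(0,1/4)$ and smooth domains $G\supset K_0$ and $G'\supset\overline G$ with $\overline{G'}\subset D$. For large $N$ put $t=\lfloor\varepsilon N\rfloor$ and $n=N-3t$.

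By \eqref{reg} there is a good contour $L$, bounding a domain $O\supset\overline{G'}$, on which
\[
|f-r_{n+t}|\le\tfrac12|f-r_n|\qquad\text{and}\qquad|\Pi|\ge e^{-o(N)} .
\]
We can take $L$ of bounded length, inside a fixed compact subset of $D$, and at a fixed positive distance from $G'$.

A solution of type $(n+t,n+t)$ for $V_{n+t}$ has the form $a's_1+b's_2$, and $b'\not\equiv0$ because $r_{n+t}\ne r_n$. By \eqref{deg}, $\tau'=-a'/b'$ has degree at most $t+j$. We may assume that $L$ avoids the poles of $\psi$ and $\tau'$. The first equality in \eqref{mob} gives $|\Pi(\psi-\tau')|\le1$ on $L$. Thus $|\psi-\tau'|\le e^{o(N)}$ on $L$.

Write $\psi=a_0/b_0+\psi_0$, where $a_0/b_0$ is the sum of the principal parts of $\psi$ in $O$. Here $\deg a_0<\deg b_0=:\sigma$, and $\sigma=o(N)$ is the number of zeros of $e_1/v$ in $O$.

Then $\psi_0=\tau''+\chi$, where $\tau''$ is $\tau'$ minus its principal parts in $O$, and $\chi$ is the Cauchy integral of $\psi-\tau'$ over $L$. In particular, $|\chi|\le e^{o(N)}$ in $G'$. By Walsh's theorem \cite{Walsh}, $\chi$ can be approximated on $\overline G$ with error $\theta^te^{o(N)}$ by a rational function of degree at most $t$, where $\theta=\theta(G,G')<1$. So the same error is achieved for $\psi_0$ with degree at most $2t+j$.

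For large $N$ we can therefore apply Theorem~\ref{t:best} to $\psi_0$, with $A$ empty and type
\[
(3t+j-\sigma,\ 3t-j-1-\sigma).
\]
We obtain a collection $W$ of $6t-2\sigma$ nodes in $G$ and a solution $(a_1,b_1)$ of this type for $\psi_0$ and $W$, such that
\begin{equation}
\label{small}
\|\psi_0-a_1/b_1\|_{\overline G}\le\theta^te^{o(N)} .
\end{equation}

\subsection{The New Nodes}

Put $b=b_0b_1$, $a=-(a_0b_1+a_1b_0)$, and $(p,q)=as_1+bs_2$. Then $\deg a\le3t+j$ and $\deg b\le3t-j-1$. By \eqref{deg}, the pair $(p,q)$ has degree at most $N$. In $O$ we have
\[
qf-p=v\cdot\frac{e_1}v\cdot b_0\cdot(b_1\psi_0-a_1).
\]
The four factors supply $2n+1$, $\sigma$, $\sigma$, and $6t-2\sigma$ zeros, which is $2N+1$ in total. Hence $p/q$ is the diagonal approximant of order $N$ for a collection of nodes in $D$ that contains $V_n$.

For this pair, $\psi-\tau=\psi_0-a_1/b_1$. By \eqref{upper} and \eqref{small}, both $|\psi-\tau|$ and $|\Pi(\psi-\tau)|$ are at most $1/2$ on $\overline G$ when $N$ is large. The second equality in \eqref{mob} now gives
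\[
|f-p/q|\le|e_1^2/v|\quad\text{on }\overline G .
\]

At most $6\varepsilon N$ nodes of $V_N$ have been replaced. Let $\varepsilon\to0$ and let $G$ exhaust $D$, both slowly enough as $N\to\infty$. Then $n/N\to1$, and Theorem~\ref{t:spur} follows from \eqref{upper} and \eqref{rate}. \qed

\end{document}
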